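\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hr}{\hat r}
\newcommand{\hc}{\hat c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\arccot}{arccot}

\title{The real realisation number of a triangulated sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Nixon and Smith showed that a triangulated sphere with $n$ vertices has at least $2^{n-4}$ non-congruent realisations in $\RR^3$ for suitable generic edge lengths.
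We improve this bound for every triangulated sphere that is not stacked: the factor by which the real realisation number exceeds $2^{n-4}$ is at least a fixed power of the factor by which the complex realisation number does.
For large $n$, the least real realisation number of a 4-connected triangulated sphere is exactly $(n-4)2^{n-4}$.
We also prove that the power cannot be taken to be one. In fact, for almost every triangulated sphere, only an exponentially small proportion of the complex realisations can be real at the same time.
\end{abstract}

{\small \noindent \textbf{MSC2020:} 52C25, 05C10, 14P05}

{\small \noindent \textbf{Keywords:} rigid graph, realisation number, real realisations, triangulation, bipyramid}

\section{Introduction}

A \emph{realisation} of a graph $G=(V,E)$ in $\RR^d$ is a map $p:V\to\RR^d$, and the pair $(G,p)$ is a \emph{framework}.
Two realisations are \emph{equivalent} if they give each edge the same length, and \emph{congruent} if they differ by an isometry.
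When $G$ is $d$-rigid and $p$ is generic, the realisations equivalent to $p$ fall into finitely many congruence classes.
There are two standard ways to count them.
\begin{enumerate}
\item The \emph{real $d$-realisation number} $r_d(G)$ is the largest number of classes that occurs for a generic $p$.
\item The \emph{complex $d$-realisation number} $c_d(G)$ is the number of classes in $\CC^d$, equipped with the form $\|x\|^2=\sum x_i^2$. It is the same for every generic $p$.
\end{enumerate}

This article concerns \emph{triangulated spheres}, that is, maximal planar graphs with at least four vertices. By a theorem of Gluck \cite{Gluck} they are minimally 3-rigid.
Extending work of Jackson and Owen \cite{JO} in the plane, Dewar, Nixon and Smith \cite[Theorem 1.3]{DNS} proved that every triangulated sphere satisfies
\begin{equation}\label{eq:dns}
c_3(G)\geq r_3(G)\geq 2^{|V|-4}.
\end{equation}
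We ask where $r_3(G)$ lies between these two bounds.

The complex number can be exponentially larger than $2^{|V|-4}$. Bartzos, Emiris and Schicho \cite{BES} bounded it from above by a count of orientations, and their bound was exact for every triangulated sphere that they tested.
Real numbers have mostly been obtained one graph at a time. The equality $r_3=c_3$ holds for the octahedron (see \cite{ETV}), and Bartzos, Emiris, Legersk\'y and Tsigaridas \cite{BELT} verified it by computer search for the minimally 3-rigid graphs on seven vertices.
In the plane, $r_2(G)<c_2(G)$ can happen for reasons of parity \cite{JO,DNSodd}. We know of no earlier example of a triangulated sphere with $r_3(G)<c_3(G)$.

\subsection{Our contributions}

We sharpen the second inequality in \eqref{eq:dns}, and then show that the first is usually strict.

\subsubsection{Lower bounds for real realisations}

A triangulated sphere is \emph{stacked} if it arises from $K_4$ by repeatedly placing a vertex of degree 3 in a face.
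Our first theorem says that any surplus of complex realisations over $2^{|V|-4}$ forces a polynomially related surplus of real ones.

\begin{restatable}{theorem}{powerbound}\label{thm:power}
There is an absolute constant $\alpha>0$ such that every triangulated sphere $G$ with $n$ vertices satisfies
\[
r_3(G)\geq 2^{n-4}\left(\frac{c_3(G)}{2^{n-4}}\right)^{\alpha}.
\]
Moreover, $r_3(G)=2^{n-4}$ if $G$ is stacked, and $r_3(G)\geq 2^{n-3}$ otherwise.
\end{restatable}

For large 4-connected triangulated spheres we find the optimal bound in terms of $n$.
A \emph{bipyramid} consists of a cycle and two further vertices joined to the whole cycle.

\begin{restatable}{theorem}{fourconnected}\label{thm:four}
For all sufficiently large $n$, every 4-connected triangulated sphere $G$ with $n$ vertices satisfies $r_3(G)\geq (n-4)2^{n-4}$, with equality if and only if $G$ is a bipyramid.
\end{restatable}

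\subsubsection{A gap between real and complex realisations}

The strongest conceivable form of Theorem~\ref{thm:power} has $\alpha=1$, and says that $r_3(G)=c_3(G)$. We disprove it with an explicit family of 4-connected triangulated spheres $G_k$ on $6k+2$ vertices, shown in Figure~\ref{fig:H}.

\begin{restatable}{theorem}{gap}\label{thm:gap}
For all sufficiently large $k$ we have $r_3(G_k)<c_3(G_k)$.
\end{restatable}

So the best exponent in Theorem~\ref{thm:power} lies strictly between $0$ and $1$. We do not determine it, and the value given by our proof is very small. Nor do we compute the thresholds in Theorems~\ref{thm:four} and~\ref{thm:gap}.
As an application, both inequalities in \eqref{eq:dns} are typically loose by an exponential factor.

\begin{restatable}{corollary}{almostall}\label{cor:random}
There is $\eps>0$ such that a uniformly random rooted triangulated sphere $G$ with $n$ vertices satisfies
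\[
(2+\eps)^n\leq r_3(G)\leq (1-\eps)^n c_3(G)
\]
with probability tending to $1$ as $n\to\infty$.
\end{restatable}

\subsection{Layout of paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:operations} studies two graph operations, which we apply in Section~\ref{sec:lower} to prove Theorems~\ref{thm:power} and~\ref{thm:four}.
Section~\ref{sec:gap}, which is independent of the two sections before it, proves Theorem~\ref{thm:gap}. Corollary~\ref{cor:random} is deduced in Section~\ref{sec:random}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pinned realisations}

We use the terminology of \cite{DNS}. In particular, a realisation is \emph{generic} if its coordinates are algebraically independent over $\QQ$, and \emph{quasi-generic} if it is congruent to a generic one.
For a triangulated sphere $G$ with $n$ vertices, put
\[
\hr(G)=2^{4-n}r_3(G),\qquad \hc(G)=2^{4-n}c_3(G).
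\]

Let $\Delta$ be a face of $G$. A realisation is \emph{pinned} at $\Delta$ if it places $\Delta$ at a fixed non-degenerate real triangle.
The pinned realisations with given edge lengths $\ell$ are the solutions of $3(n-3)$ equations in $3(n-3)$ unknowns, and the non-singular solutions are the infinitesimally rigid ones.
If $\ell$ comes from a generic realisation then all solutions are quasi-generic, and there are $2c_3(G)$ of them over $\CC$ \cite[Theorem 2.4 and Lemma 2.9]{DNS}. The factor 2 accounts for reflection in the plane of $\Delta$.

Let $\nu(G,\ell)$ be the number of non-singular real solutions. It counts infinitesimally rigid realisations up to orientation-preserving isometry, and so does not depend on $\Delta$.
Non-singular solutions survive small changes of $\ell$, so $\hr(G)=2^{3-n}\max_\ell\nu(G,\ell)$.
A small change of the lengths outside $\Delta$ also ensures that no three vertices are collinear in any of the surviving solutions.

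We need a version of $\hr$ in which the shape of one face is prescribed:
\[
\hr(G,\Delta)=2^{3-n}\min_T\ \max\{\nu(G,\ell):\ell|_\Delta=T\},
\]
where $T$ ranges over the side lengths of non-degenerate triangles. Clearly $\hr(G)\geq\hr(G,\Delta)$.
In inductions we allow $K_3$ as a triangulated sphere, with both numbers equal to $1$.

\subsection{Blocks and orientations}

Cutting $G$ along all its separating triangles leaves its \emph{blocks}. Each block is either $K_4$ or a 4-connected triangulated sphere, and $G$ is stacked exactly when every block is $K_4$.
Any subgraph of $G$ that is a 4-connected triangulated sphere is a block.

\begin{lemma}\label{lem:blocks}
Let $G$ have blocks $B_1,\dots,B_t$ and let $\Delta$ be a face of $G$. Then there are faces $\Delta_i$ of $B_i$ such that
\[
\hc(G)=\prod_i\hc(B_i),\qquad \prod_i\hr(B_i,\Delta_i)\leq\hr(G,\Delta)\leq\hr(G)\leq\prod_i\hr(B_i).
\]
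\end{lemma}

\begin{proof}
The blocks form a tree, which we root at the block containing $\Delta$. Let $\Delta_i$ be $\Delta$ for this block, and the triangle shared with its parent for any other.
A pinned realisation of $G$ amounts to an independent choice, for each $i$, of a realisation of $B_i$ pinned at $\Delta_i$. Hence pinned counts multiply, while $n-3=\sum_i(|V(B_i)|-3)$.
For the lower bound, choose the lengths one block at a time, moving away from the root.
\end{proof}

\begin{theorem}[Bartzos, Emiris and Schicho {\cite[Section 3]{BES}}]\label{thm:bes}
For every face $\Delta$ of $G$, the number $\hc(G)$ is at most the number of orientations of $E\setminus E(\Delta)$ in which the vertices of $\Delta$ have out-degree $0$ and all other vertices have out-degree $3$.
\end{theorem}

\section{Graph operations}\label{sec:operations}

\subsection{Expanding a vertex}

The bound \eqref{eq:dns} was proved by splitting a vertex into two nearby vertices. We use the same idea with larger clusters.

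Let $Q$ be a connected set of vertices of $G$, and let $a\in Q$ be such that $Q-a$ avoids the face $\Delta$. Suppose that contracting $Q$ to $a$ and merging parallel edges gives a triangulated sphere $G'$ with face $\Delta$.
Fix a number $\lambda_{uv}>0$ for each edge inside $Q$. The \emph{local system} at a realisation $p$ of $G'$ has unknowns $\xi_v\in\RR^3$ for $v\in Q$, where $\xi_a=0$, and equations
\begin{align*}
\|\xi_u-\xi_v\|^2&=\lambda_{uv} &&\text{for each edge $uv$ inside $Q$},\\
(p(w)-p(a))\cdot(\xi_u-\xi_v)&=0 &&\text{for each $w\notin Q$ with neighbours $u,v\in Q$}.
\end{align*}
It is a square system once we fix a single $u$ for each $w$. We take $u=a$ when possible.

\begin{lemma}\label{lem:cluster}
Suppose that the local system has at least $M$ non-singular real solutions at each of $t$ non-singular real pinned realisations of $G'$ with lengths $\ell$.
Let $\ell_\eps$ give each edge $uv$ inside $Q$ the length $\eps\sqrt{\lambda_{uv}}$, and every other edge the length of its image in $G'$.
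Then $\nu(G,\ell_\eps)\geq tM$ for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
Substitute $p(v)=p(a)+\eps\xi_v$ for $v\in Q$, and divide the equations of the edges inside $Q$ by $\eps^2$.
For each $w\notin Q$ adjacent to $Q$, keep the equation of the chosen edge $wu$, subtract it from those of the other edges from $w$ to $Q$, and divide the differences by $2\eps$.
The new equations are polynomial in $\eps$. At $\eps=0$ they are the equations of $G'$ followed by the local system, so the Jacobian is block triangular. Now apply the implicit function theorem.
\end{proof}

Our first use of the lemma lets us contract an edge even if it lies in separating triangles.
Cutting $G$ along the separating triangles through an edge $e$ gives a sequence of triangulated spheres $H_1,\dots,H_t$, in which consecutive terms share a face. Each $H_i/e$ is a triangulated sphere.

\begin{lemma}\label{lem:contract}
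We have $\hr(G)\geq\prod_i\hr(H_i/e)$. If a face $\Delta$ of $G$ lies in $H_j$ and does not contain $e$, then
\[
\hr(G,\Delta)\geq\hr(H_j/e,\Delta)\prod_{i\neq j}\hr(H_i/e).
\]
In particular, $\hr(G,\Delta)\geq1$ for every $G$ and $\Delta$.
\end{lemma}

\begin{proof}
Let the faces of $H_i$ at $e$ have third vertices $z_{i-1}$ and $z_i$, and call the contracted vertex $a$.
Choose optimal lengths for each $H_i/e$, with no three vertices collinear in any non-singular real solution. Rescale the pieces with $i\neq j$ so that consecutive pieces agree on the length of $az_i$.
For $Q=e$, the local system of $H_i$ asks for a unit vector orthogonal to $p(z_{i-1})-p(a)$ and $p(z_i)-p(a)$, so it has two non-singular solutions.
Apply Lemma~\ref{lem:cluster} to every piece with the same $\eps$. The lengths agree on the shared triangles, and the counts multiply as in Lemma~\ref{lem:blocks}.
The last statement follows by induction.
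\end{proof}

\subsection{Path insertion}

Let $ab$ be an edge of a triangulated sphere $G'$, lying in the faces $abx_0$ and $abx_{j+1}$.
To \emph{insert $j$ vertices across $ab$}, delete $ab$, add a path $x_0x_1\dots x_{j+1}$ through $j$ new vertices, and join the new vertices to $a$ and $b$.
Contracting $Q=\{a,x_1,\dots,x_j\}$ returns $G'$.
Repeated vertex splitting would multiply the number of real realisations by $2^j$. A spiral of right-angled triangles gains a further factor of $j$.

\begin{lemma}\label{lem:spiral}
Let $j\geq2$. Let $p$ be a realisation of $G'$ with $\angle bax_0=\angle bax_{j+1}=\pi/2$ and $\angle x_0ax_{j+1}\notin\frac\pi2\mathbb Z$. Put
\[
\lambda_{x_ix_{i+1}}=\lambda_i=\eta^{j-i},\qquad \lambda_{ax_i}=1+\lambda_1+\dots+\lambda_{i-1}.
\]
For all sufficiently small $\eta>0$, the local system at $p$ has at least $j2^j$ non-singular real solutions.
\end{lemma}

\begin{proof}
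The equations for $w=b$ say that all $\xi_{x_i}$ have the same component $h$ along $p(b)-p(a)$. Let $z_i\in\RR^2$ be the orthogonal components and put $t=1-h^2$. The system becomes
\[
\|z_i\|^2=t+\lambda_1+\dots+\lambda_{i-1},\qquad z_i\cdot(z_{i+1}-z_i)=0,\qquad z_1\in L,\quad z_j\in L',
\]
where $L,L'$ are lines through the origin at an angle $\theta\notin\frac\pi2\mathbb Z$.

First let $0<t<1$. There are two choices for $h$ and two for $z_1$. The direction of $z_{i+1}$ is that of $z_i$ turned by $\sigma_i\varphi_i$, where $\sigma_i=\pm1$ and $\varphi_i=\arccot(\|z_i\|/\sqrt{\lambda_i})$. Each of these steps is non-singular, and the remaining equation is
\[
\textstyle\sum_{i<j}\sigma_i\varphi_i(t)\equiv\theta\pmod\pi .
\]
Fix $1\leq m<j$ and put $t=\lambda_ms$. As $\eta\to0$, the angle $\varphi_i$ tends to $0$ for $i<m$, to $\arccot\sqrt s$ for $i=m$, and to $\pi/2$ for $i>m$. The convergence is $C^1$ on compact subsets of $s>0$. The limiting equation is
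\[
\sigma_m\arccot\sqrt s\equiv\theta+(j-1-m)\pi/2\pmod\pi .
\]
It has exactly one solution $(\sigma_m,s)$, and this is simple. The other $j-2$ signs are arbitrary, so each $m$ gives $2^j$ non-singular solutions. Different $m$ give different values of $t$.

Now let $t=0$ and $z_1=0$. There are two choices for $h$, two for $z_j$, and then two for each of $z_{j-1},\dots,z_2$. This gives $2^j$ more solutions.
As $\eta\to0$, the line spanned by $z_2$ tends to $L'$ or to its perpendicular, so $z_2$ is not orthogonal to $L$.
The linearised equations therefore force $\dot z_1=0$ and $\dot h=0$, and then $\dot z_j=\dots=\dot z_2=0$. So these solutions are non-singular too.
\end{proof}

\begin{proposition}\label{prop:insert}
\begin{enumerate}
\item If $G$ is the bipyramid with $n\geq6$ vertices, then $\hr(G,\Delta)=\hc(G)=n-4$ for every face $\Delta$.
\item If $G$ is obtained from $G'$ by inserting $j\geq4$ vertices across an edge that is not in the face $\Delta$, then $\hr(G,\Delta)\geq(j-2)\hr(G',\Delta)$.
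\end{enumerate}
\end{proposition}

\begin{proof}
(1) The bipyramid arises from $K_4$ by inserting $j=n-4$ vertices across $ab$. By symmetry we may take $\Delta=bx_0x_{j+1}$.
Given the shape of $\Delta$, consider the circle in the plane perpendicular to $x_0x_{j+1}$ that has the altitude from $b$ as a diameter.
Placing $a$ at a general point of this circle gives the hypotheses of Lemma~\ref{lem:spiral}. So $\hr(G,\Delta)\geq j$ by Lemma~\ref{lem:cluster}.
In an orientation as in Theorem~\ref{thm:bes}, the vertex $a$ points to $x_0$, $x_{j+1}$ and one other $x_i$, and this determines all remaining edges. Hence $\hc(G)\leq j$.

(2) Take optimal lengths for $G'$. Add $x_1$ and $x_j$ as vertices of degree 3 in the faces $abx_0$ and $abx_{j+1}$, with $\angle bax_1=\angle bax_j=\pi/2$. This multiplies the number of solutions by 4.
If the dihedral angles of the two new tetrahedra at $ab$ are general, then $\angle x_1ax_j\notin\frac\pi2\mathbb Z$ in each of these finitely many solutions.
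Now insert the other $j-2$ vertices across $ab$. By Lemmas~\ref{lem:cluster} and~\ref{lem:spiral}, this multiplies the count by at least $(j-2)2^{j-2}$.
\end{proof}

\section{Lower bounds for triangulated spheres}\label{sec:lower}

\subsection{Octahedral minors}

The \emph{octahedron} is the bipyramid with six vertices. Each octahedron in a contraction of $G$ is worth a factor of 2.

\begin{lemma}\label{lem:octa}
Suppose that $V(G)$ is partitioned into connected parts, and that contracting the parts gives a graph containing $t$ distinct octahedra. Then $\hr(G)\geq2^t$. If the vertices of a face $\Delta$ lie in different parts, then $\hr(G,\Delta)\geq2^t$.
\end{lemma}

\begin{proof}
If all parts are single vertices then the octahedra are blocks, and we apply Lemma~\ref{lem:blocks} and Proposition~\ref{prop:insert}(1).
Otherwise let $e$ be an edge inside a part. The graph $G/e$ consists of the pieces $H_i/e$ of Lemma~\ref{lem:contract}, glued along edges.
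So the partition induces a partition of each piece into connected parts, and the contraction of $G$ consists of the contractions of the pieces, glued along edges or vertices.
Each octahedron is 3-connected and so lies in one of them. The result follows from Lemma~\ref{lem:contract} by induction.
\end{proof}

\begin{lemma}\label{lem:link}
Let $f$ be a face of a 4-connected triangulated sphere $B$. The neighbours of $f$ can be partitioned into three paths whose contraction forms an octahedron with $f$. Any two given neighbours can be put in different paths. Consequently $\hr(B,f)\geq2$.
\end{lemma}

\begin{proof}
For each vertex of $f$, its neighbours outside $f$ form a path with at least one edge. As there are no separating triangles, these three paths meet only at their ends and make up a cycle.
Deleting any one edge from each of them gives a suitable partition.
Two given vertices cut the cycle into two arcs, and the deleted edges can be chosen to include one from each arc.
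The last statement follows from Lemma~\ref{lem:octa}.
\end{proof}

\subsection{Chains}

In this subsection $B$ is a 4-connected triangulated sphere with $n$ vertices that is not a bipyramid, and $\Delta$ is a face of $B$.

No three vertices of degree 4 are pairwise adjacent, as $B$ is not the octahedron. So a connected set of vertices of degree 4 is a path or cycle whose consecutive edges are opposite at their common vertex, and the whole set has two common neighbours $a,b$, its \emph{poles}.
Since $B$ is 4-connected and not a bipyramid, the set is a path $x_1\dots x_j$, and its neighbours form an induced 4-cycle $ax_0bx_{j+1}$. (If $j=1$, either opposite pair may serve as the poles.)
Replacing the path by the edge $ab$ reverses a path insertion.

Let $V_4$ be the set of vertices of degree 4 outside $\Delta$, and put $m=n-|V_4|$. We call the components of $B[V_4]$ \emph{chains}. They occupy distinct quadrilateral faces of $B-V_4$, so there are at most $m$ of them.

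\begin{lemma}\label{lem:chains}
We have $\hc(B)\leq2^{15m}\,\hr(B,\Delta)^6$.
\end{lemma}

\begin{proof}
For each pair of poles $\{a,b\}$, let $j_{ab}$ be the number of vertices in a longest chain with these poles. Whenever $j_{ab}\geq4$, replace one such chain by the edge $ab$. The result is a triangulated sphere, so Proposition~\ref{prop:insert}(2) gives
\[
\hr(B,\Delta)\geq\prod_{j_{ab}\geq4}(j_{ab}-2)\geq3^{-m}\prod j_{ab}.
\]
Now count the orientations of Theorem~\ref{thm:bes}. There are at most $2^{3m}$ choices on $B-V_4$.
Each vertex of a chain has in-degree 1. So exactly one edge enters the chain from outside, and it determines all edges at the chain.
There are at most $4^m$ choices for the tails of the entering edges. For each pair $\{a,b\}$, at most six of its chains are entered from a pole, and each such edge has at most $j_{ab}$ possible heads.
Hence $\hc(B)\leq2^{5m}\prod j_{ab}^6$, and the lemma follows from $3^6\leq2^{10}$.
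\end{proof}

\begin{lemma}\label{lem:many}
There is an absolute constant $\beta>0$ such that $\hr(B,\Delta)\geq2^{\beta m}$.
\end{lemma}

\begin{proof}
Contract edges in chains until every chain has at most two vertices. This preserves 4-connectivity, and the poles of a shortened chain still have degree at least 5, so $m$ does not change. By Lemma~\ref{lem:contract} we may therefore assume that $n\leq3m$.

Let $n_K$ be the number of vertices of degree at least $K$. Then $\sum_{K\geq1}n_K=2|E(B)|<18m$. As the harmonic series diverges, $n_K\leq m/(14K)$ for some $K$ below an absolute constant.
Let $R$ consist of these $n_K$ vertices and the vertices of $\Delta$. Call a vertex or face \emph{light} if it avoids $R$, and call a light face \emph{good} if it has at most two neighbours in $R$.

Take a maximal family of pairwise disjoint light vertices and light faces, each with at least three neighbours in $R$. Contracting its members gives a bipartite planar graph between the family and $R$, so the family has at most $2|R|$ members.
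Let $Z$ consist of $R$, the vertices covered by the family, and the neighbours of the covered vertices. Then $|Z|\leq7K|R|\leq m/2+21K$.

A vertex outside $V_4\cup Z$ has degree at least 5 and, by maximality, at most two neighbours in $R$. It therefore lies in a light face. This face is disjoint from the family, so it is good. Hence there are at least $m/6-7K$ good faces.

For a good face $f$, let $U_f$ consist of its vertices and its light neighbours. Each $U_f$ meets $O(K^4)$ others. So we can choose $t=\Omega(m)-O(1)$ good faces whose sets $U_f$ are pairwise disjoint.
For each chosen face take three paths as in Lemma~\ref{lem:link}, each containing at most one vertex of $R$.
Paths from different faces can meet only in $R$. Merge the paths that meet, and make every remaining vertex a part by itself.
Each part then contains at most one vertex of $R$, and the contraction contains $t$ distinct octahedra.
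Thus $\hr(B,\Delta)\geq\max\{2,2^t\}$ by Lemmas~\ref{lem:octa} and~\ref{lem:link}.
\end{proof}

\subsection{Proofs of the lower bounds}

\powerbound*

\begin{proof}
Put $\alpha=(6+15/\beta)^{-1}$. Every block $B$ satisfies $\hr(B,\Delta)\geq\hc(B)^\alpha$ for each of its faces $\Delta$. This is trivial for $K_4$, follows from Proposition~\ref{prop:insert}(1) for bipyramids, and follows from Lemmas~\ref{lem:chains} and~\ref{lem:many} otherwise.
Lemma~\ref{lem:blocks} now gives $\hr(G)\geq\hc(G)^\alpha$. It also gives $\hr(G)=1$ when $G$ is stacked. If $G$ is not stacked, then $\hr(G)\geq2$ by Lemma~\ref{lem:link}.
\end{proof}

\fourconnected*

\begin{proof}
Bipyramids give equality by Proposition~\ref{prop:insert}(1).
Any other 4-connected triangulated sphere $B$ has a chain with at least $|V(B)|/m-1$ vertices, unless $V_4$ is empty. Hence
\begin{equation}\label{eq:max}
\hr(B,\Delta)\geq\max\{2^{\beta m},\ |V(B)|/m-3\}.
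\end{equation}
In particular, $\hr(B,\Delta)\geq\sqrt{|V(B)|}$ for all large 4-connected $B$.

Suppose that $G$ is not a bipyramid and that $\hr(G)\leq n$. Then $m=O(\log n)$ by \eqref{eq:max}, so a longest path $x_1\dots x_j$ of vertices of degree 4 has $j=\Omega(n/\log n)$.
Replace it by the edge $ab$ between its poles to obtain $G'$, and let $\Delta$ be a face of $G'$ not containing $ab$. Proposition~\ref{prop:insert}(2) gives $\hr(G)\geq(j-2)\hr(G',\Delta)$, so $\hr(G',\Delta)=O(\log n)$.

Every separating triangle of $G'$ contains $ab$, so the blocks of $G'$ form a sequence around this edge. Let $t$ of them be 4-connected. By Lemmas~\ref{lem:blocks} and~\ref{lem:link}, we have $2^t=O(\log n)$, and each of these $t$ blocks has $O(\log^2n)$ vertices.
The first and last blocks are not $K_4$, since otherwise $x_0$ or $x_{j+1}$ would have degree 4 in $G$. So $t\geq1$, and the copies of $K_4$ form at most $t-1$ runs.
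A run of $s$ copies contains a path of $s-1$ vertices of degree 4 in $G$, so $s\leq j+1$.
Counting vertices gives $n\leq tj+O(\log^3n)$. Therefore
\[
\hr(G)\geq2^t(j-2)\geq2t(j-2)\geq2n-O(\log^3n),
\]
which is a contradiction for large $n$.
\end{proof}

\section{Triangulated spheres with non-real realisations}\label{sec:gap}

Let $H$ be the graph with vertices $N,S,w_0,\dots,w_6$ in which $w_i$ and $w_j$ are adjacent when $|i-j|\in\{1,2\}$, the vertex $N$ is adjacent to $w_0,w_1,w_3,w_5,w_6$, and $S$ is adjacent to $w_0,w_2,w_4,w_6$. Write $a=w_0$ and $b=w_6$.
Then $H$ is a triangulated disc with boundary $NaSb$. We call its other 16 edges \emph{inner} edges, and by a face of $H$ we mean one of its triangular faces.
For $k\geq3$, form $G_k$ from copies $H_1,\dots,H_k$ of $H$ that share $N$ and $S$, by identifying the vertex $b$ of each copy with the vertex $a$ of the next in cyclic order. This triangulated sphere has no separating triangle.

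\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=1.1,every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt,font=\footnotesize}]
\node (0) at (0,0) {$a$};
\node (1) at (1.5,0.4) {$w_1$};
\node (2) at (2.2,-0.45) {$w_2$};
\node (3) at (3,0.4) {$w_3$};
\node (4) at (3.8,-0.45) {$w_4$};
\node (5) at (4.5,0.4) {$w_5$};
\node (6) at (6,0) {$b$};
\node (N) at (3,1.9) {$N$};
\node (S) at (3,-1.9) {$S$};
\draw (1)--(2)--(3)--(5)--(6) (0)--(2)--(4)--(5);
\draw[line width=1.6pt] (0)--(1)--(3)--(4)--(6);
\foreach \v in {0,1,3,5,6} \draw (N)--(\v);
\foreach \v in {0,2,4,6} \draw (S)--(\v);
\end{tikzpicture}
\caption{The disc $H$, with the path $P_1$ in bold. The sphere $G_k$ consists of $k$ copies of $H$ arranged around the axis $NS$.}\label{fig:H}
\end{figure}

The proof of Theorem~\ref{thm:gap} compares two facts about $\tau=\|p(N)-p(S)\|^2$. Each copy of $H$ has a branch of realisations that stays far from real as $\tau$ moves from $\infty$ to a certain finite value (Lemma~\ref{lem:annulus}). On the other hand, when $k$ is large, a winding number estimate (Proposition~\ref{prop:winding}) forces some realisation of $G_k$ to use such a branch.
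All implied constants are independent of $k$ and of the edge lengths.

\subsection{The curve of realisations of \texorpdfstring{$H$}{H}}

Fix the edge lengths $\ell$ of a generic real realisation of $H$. They are algebraically independent. Let $X^\circ\subset\CC^{18}$ be the set of complex realisations with these lengths, pinned at $w_1w_2w_3$.
It is a smooth curve, since $\ell$ is a regular value of the rigidity map. Let $X$ be its smooth compactification, which we do not assume to be connected.

The graphs $H+NS$ and $H+ab$ are minimally 3-rigid. The realisations at which either one is infinitesimally flexible form a proper algebraic subset defined over $\QQ$, and so only finitely many lie on $X^\circ$.
Hence $\tau$ and $\tau'=\|p(a)-p(b)\|^2$ are non-constant on every component of $X$.
By B\'ezout's theorem, $\tau:X\to\PP^1$ has bounded degree and a bounded number of branch values.

A \emph{signed length} of a path $P$ is a sum $\sum_{e\in P}\pm\ell_e$. Let $T\subset\RR$ be the set of squares of signed lengths of those $N$--$S$ paths in $H$ that use an inner edge.
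The next lemma adapts the study of polyhedra at infinity due to Connelly, Sabitov and Walz \cite{CSW} and to Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}.

\begin{lemma}\label{lem:infinity}
Let $x\in X\setminus X^\circ$.
\begin{enumerate}
\item If $\tau(x)$ is finite, then $\tau(x)\in T$ and $\tau'(x)=\infty$.
\item If $\tau(x)=\infty$, then $\|p(v)-p(a)\|^2$ and $\|p(v)-p(b)\|^2$ are finite at $x$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a local parameter at $x$. Choose any face $f$ and pin it, using an isometry that is meromorphic in $\zeta$. Call a vertex $u$ \emph{finite} if $p(u)$ has a limit $p_0(u)$ at $x$, and \emph{infinite} otherwise.

Let $v$ be infinite, with $p(v)=\zeta^{-r}(\xi_v+O(\zeta))$ and $\xi_v\neq0$. If $u$ is a finite neighbour of $v$, then $\|p(v)\|^2-2p(v)\cdot p(u)$ is bounded. So $\xi_v\cdot\xi_v=0$, and $p_0(u)$ lies in the plane
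\[
\Pi_v=\{y:\ 2\xi_v\cdot y=\lim\zeta^r\|p(v)\|^2\}.
\]
Any finite vertex with limit outside $\Pi_v$ has unbounded squared distance from $v$.
If $uvv'$ is a face in which only $u$ is finite, then $(p(v)-p(u))\cdot(p(v')-p(u))$ is constant, so $\xi_v\cdot\xi_{v'}=0$. Orthogonal isotropic vectors in $\CC^3$ are parallel, and so $\Pi_v=\Pi_{v'}$.
On a plane with isotropic normal, squared distances take the form $(h(y)-h(y'))^2$ for an affine function $h$. A cycle in such a plane would have a signed length equal to zero. Hence the finite vertices with limits in it induce a forest.

Let $A$ be the component containing $f$ of the subgraph induced by the finite vertices, and let $I$ be a component of $H-A$.
The edges between $I$ and $A$ have infinite ends in $I$. They form a minimal cut, that is, a cycle of the planar dual, so they can be listed with consecutive edges sharing a triangular face. Thus the limits of all neighbours of $I$ lie in a single plane $\Pi$ as above.

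Let $\mathcal I$ be the set of faces that meet $I$, and let $\mathcal J\ni f$ be the set of other faces. Their boundaries modulo 2 are non-empty subgraphs with even degrees.
If $I$ contains no boundary vertex of $H$, then $\partial\mathcal I$ lies in $\Pi$. If $I$ contains at least two, then every other boundary vertex is a neighbour of $I$, and $\partial\mathcal J$ lies in $\Pi$. Both are impossible.
So $I$ contains exactly one boundary vertex $v$, which is infinite. Then $\partial\mathcal I$ consists of the two boundary edges at $v$ and a path $P$ in $\Pi$ joining their other ends.
Since $f\notin\mathcal I$, we have $\partial\mathcal I\neq\partial H$, so $P$ uses an inner edge. The squared distance between the ends of $P$ tends to the square of a signed length of $P$.

A second component $I'$ would have to contain the boundary vertex $v'$ opposite $v$. Its path would have the same squared signed length as $P$, and so would equal $P$. Then $\partial(\mathcal I\cup\mathcal I')=\partial H$, although $f$ lies in neither set. So $v'$ is finite. Its limit is not in $\Pi$, since otherwise $P$ and the boundary edges at $v'$ would give a cycle in $\Pi$.

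To summarise, either all vertices are finite, or exactly one boundary vertex $v$ is infinite. In the second case the squared diagonal at $v$ has a pole, while the other squared diagonal tends to the square of a signed length of a path with an inner edge.
For (1), take $f=w_1w_2w_3$. Some vertex is infinite, and $v$ must be $a$ or $b$.
For (2), take a face $f$ containing the given vertex. Now $v$ must be $N$ or $S$, so $a$ and $b$ are finite.
\end{proof}

We next show that, as $\tau\to\infty$, either of the paths
\[
P_1=w_0w_1w_3w_4w_6,\qquad P_2=w_0w_2w_3w_5w_6
\]
can imitate any folding onto a line. Put $\omega=p(b)-p(a)$. For an edge $e$ of one of these paths, let $u_e$ be its vector, directed towards $b$, divided by $\ell_e$.

\begin{lemma}\label{lem:fold}
Let $P\in\{P_1,P_2\}$, choose signs $s_e$ for $e\in P$, and put $\Lambda=\sum s_e\ell_e$. There is a point $x_\infty\in X$ at which $\tau=\infty$, $\|\omega\|^2=\Lambda^2$ and $\omega\cdot s_eu_e=\Lambda$ for all $e\in P$.
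\end{lemma}

\begin{proof}
By the symmetry $w_i\leftrightarrow w_{6-i}$ we may take $P=P_1$. Use coordinates $(y,z,h)$ on $\CC^3$ in which the quadratic form is $yz+h^2$. We look for realisations with
\[
p(v)=\begin{cases}(y_v,z_v,h_v)&\text{if } v\in\{N,w_5\},\\ (y_v,\eps z_v,h_v)&\text{if } v\in P,\\ (y_v/\eps,\eps z_v,h_v)&\text{if } v\in\{S,w_2\},\end{cases}
\]
where $y_a=z_a=h_a=y_b=z_b=0$ and $z_N=y_S=1$. The 20 edge equations are polynomial in $\eps$ and the 20 remaining unknowns.
At $\eps=0$, the equation of an edge $uv$ with $u\in P$ says that $\ell_{uv}^2-(h_u-h_v)^2$ equals $(y_v-y_u)z_v$, $0$ or $y_v(z_v-z_u)$, according to the three cases for $v$.

Solve the equations on $P$ by letting $h$ increase by $s_e\ell_e$ along $e$. Then $h_b=\Lambda\neq0$.
The edges $Na$ and $Nb$ determine $h_N$ and $y_N$, and then $Nw_1$ and $Nw_3$ determine $y_{w_1}$ and $y_{w_3}$.
The vertex $w_5$ has prescribed distances from $p(N)$, $(y_{w_3},0,h_{w_3})$ and $(0,0,h_b)$. By algebraic independence this triangle has non-zero squared area, so $w_5$ has one or two positions.
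In each of them $z_{w_5}\neq0$, since otherwise the cycle $w_3w_4w_6w_5$ would have a signed length equal to zero. So the edge $w_4w_5$ determines $y_{w_4}$.
In the same way we find $S$, then $z_{w_4}$, then $w_2$ from $S,w_0,w_4$, and finally $z_{w_1}$ and $z_{w_3}$.

We have found an isolated solution at $\eps=0$. It lies on a curve of solutions in $\CC^{21}$, on which $\eps$ cannot be constant.
As $\eps\to0$ along this curve, we have $\tau=-1/\eps+O(1)$, $\omega\to(0,0,\Lambda)$ and $\omega\cdot s_eu_e\to\Lambda$. Pin these realisations and let $x_\infty$ be a limit point in $X$.
\end{proof}

Real realisations cannot imitate all these foldings, because the triangle $w_1w_2w_3$ would need three right angles. The next lemma is a uniform version of this observation.

\begin{lemma}\label{lem:phi}
There is a meromorphic function $\phi$ of bounded degree on $X$ with the following properties. Its poles lie in $X\setminus X^\circ$ and over $T$. It vanishes at a point $x_\infty$ with $\tau(x_\infty)=\infty$. On real realisations, $40^{-2}\leq\phi\leq8$.
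\end{lemma}

\begin{proof}
Some angle $\theta_1$ of the triangle $w_1w_2w_3$ is at most $\pi/3$. According as it is at $w_1$, $w_2$ or $w_3$, consider the subpath $w_0w_1w_3$ of $P_1$, $w_0w_2w_3$ of $P_2$, or $w_1w_3w_4$ of $P_1$. Call its edges $e,e'$ and call the whole path $P$.
Between $e$ and $e'$ lie two faces, with angles $\theta_1$ and $\theta_2$, say. So in every real realisation the angle between these edges lies in $[|\theta_1-\theta_2|,\theta_1+\theta_2]$.

If $\theta_2\leq\pi/2$, this angle is at most $5\pi/6$, and we take all signs on $P$ positive. Otherwise it is at least $\pi/6$, and we give the shorter of $e,e'$ a negative sign and all other edges a positive sign.
In both cases $\|s_eu_e-s_{e'}u_{e'}\|\geq2\sin(\pi/12)>1/2$ in every real realisation. Let $L$ be the length of $P$ and put
\[
\phi=L^{-2}\left(\|\omega-\Lambda s_eu_e\|^2+\|\omega-\Lambda s_{e'}u_{e'}\|^2\right).
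\]
This is an affine function of the squared distances from $a$ and from $b$. So Lemma~\ref{lem:infinity} locates its poles, and Lemma~\ref{lem:fold} provides $x_\infty$.

Consider a real realisation, scaled so that $L=1$. Clearly $\phi\leq8$. With $\kappa=\sqrt\phi$, the triangle inequality gives $\Lambda\leq4\kappa$ and $\|\omega\|\leq5\kappa$.
In the first case $\Lambda=1$, so $\kappa\geq1/4$. In the second case the shorter edge has length $(1-\Lambda)/2$, and $\omega$ differs from $\frac{1-\Lambda}2(u_e+u_{e'})$ by a vector of length at most $\Lambda$. So $5\kappa\geq(1-\Lambda)/4-\Lambda\geq1/4-5\kappa$, which gives $\kappa\geq1/40$.
\end{proof}

\begin{lemma}\label{lem:annulus}
There are an absolute integer $M\geq4$ and a point $q\in X\setminus X^\circ$ with $\tau(q)\in T$ for which the following holds. Suppose that $r'\geq Mr>0$, and that the annulus $\mathcal A=\{r<|\tau-\tau(q)|<r'\}$ contains no branch value of $\tau$. Then some component of $\tau^{-1}(\mathcal A)\subset X$ contains no real realisation.
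\end{lemma}

\begin{proof}
Work on the component of $X$ containing $x_\infty$. If $\phi$ vanishes on it identically, then it has no real realisation, and we let $q$ be any pole of $\tau'$. Here $\tau(q)\in T$ by Lemma~\ref{lem:infinity}.
Otherwise lift the negative real axis under $\phi$ to a path $\Gamma$ from $x_\infty$ to a pole $q$ of $\phi$.
Some subarc of $\Gamma$ crosses $\mathcal A$ inside a single component $U$ of $\tau^{-1}(\mathcal A)$. This component is an unbranched cyclic cover of $\mathcal A$, of bounded degree $d_U$.

Suppose that $U$ contains a real realisation. Since $\tau(q)$ is real, this realisation lies over a real radial segment of $\mathcal A$. By uniqueness of lifts, complex conjugation fixes the whole lift of the segment through it. So $40^{-2}\leq\phi\leq8$ along this lift.

Parametrise $U$ by $\tau=\tau(q)+e^{s+\mathrm i\vartheta}$ with $0\leq\vartheta\leq2\pi d_U$. Each closed curve $s=\text{const}$ meets both $\{\phi\leq0\}$ and $\{40^{-2}\leq\phi\leq8\}$. The spherical length of its image under $\phi$ is therefore bounded below by a positive constant.
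By the Cauchy--Schwarz inequality, the spherical area of $\phi(U)$, counted with multiplicity, is $\Omega(\log(r'/r))$. This area is also $O(\deg\phi)$. So $r'/r$ is bounded, and we take $M$ larger than the bound.
\end{proof}

\subsection{Winding numbers of products}

For a meromorphic function $g$ and a curve $\gamma$, let $\var_\gamma(g)=\int_\gamma|d\arg g|$. We omit the zeros and poles of $g$ from the integral, and put $\var_\gamma(0)=0$. We use two standard facts.
\begin{enumerate}
\item[(V1)] Suppose that $\gamma$ is a closed curve that covers a circle in the $\tau$-plane $e$ times, and that $g$ and $g'=dg/d\tau$ have no zeros or poles on it. Then $\var_\gamma(g)\leq\var_\gamma(g')+2\pi e$. This is Voorhoeve's complex Rolle inequality \cite{Voorhoeve}; see also \cite{NY}.
\item[(V2)] If $g(\tau)$ is a root of a non-zero polynomial $P(\tau,g)$ of total degree $D$, then its variation along a segment or circular arc is $O(D^3)$. Indeed, for almost every real line through $0$, the points of the arc at which $g$ meets the line are isolated solutions of three real equations in three unknowns, and Milnor's bound \cite{Milnor} applies.
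\end{enumerate}
Say that a holomorphic function on the disc $|\tau|<11$ has \emph{complexity} $D$ if it is a root of a polynomial $P$ as in (V2), all of whose roots are holomorphic on this disc. Write $\|g\|_r=\max_{|\tau|\leq r}|g|$. In this subsection implied constants may depend on $D$.
The first lemma uses the Wronskian method of Voorhoeve and van der Poorten \cite{VP}.

\begin{lemma}\label{lem:doubling}
If $g$ is a linear combination of $s$ functions of complexity $D$, then $\|g\|_9\leq e^{O(s^{10})}\|g\|_1$.
\end{lemma}

\begin{proof}
Assume $g\neq0$, and let $P_1,\dots,P_s$ be the polynomials of the $s$ functions. Go through the roots of $P_1,P_2,\dots$ in order, and select a basis $u_1,\dots,u_n$ of their span over $\CC$. Then $n\leq Ds$. Consider the Wronskians $W_l=W(u_1,\dots,u_l)$ and $g_l=W(u_1,\dots,u_l,g)$, with $W_0=1$ and $g_0=g$.

Let $L$ be the splitting field of $P_1\cdots P_s$ over $\CC(\tau)$. Its automorphisms commute with differentiation and have order dividing $D!$.
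Suppose that $u_l$ was selected from the roots of $P_i$. An automorphism fixing these roots multiplies $W_l$ by its determinant on the span of the roots of $P_1,\dots,P_{i-1}$, which is a $D!$-th root of unity. So $W_l$ has at most $(D!)^2$ conjugates.
On the Riemann surface of $L$, each entry of the Wronskian matrix has $O(s)[L:\CC(\tau)]$ poles, so $W_l$ has $O(s^3)[L:\CC(\tau)]$ poles. Hence the minimal polynomial of $W_l$ has total degree $O(s^3)$.

Let $\gamma$ be a general circle about $0$ with radius between $10$ and $11$. By (V2), $\var_\gamma(W_l)=O(s^9)$.
The classical identity $(g_{l-1}/W_l)'=W_{l-1}g_l/W_l^2$ and (V1) give
\[
\var_\gamma(g_{l-1})\leq\var_\gamma(g_l)+\var_\gamma(W_{l-1})+3\var_\gamma(W_l)+2\pi .
\]
This also holds if $g_l=0$, since $g_{l-1}$ is then a constant multiple of $W_l$. As $g_n=0$, we obtain $\var_\gamma(g)=O(s^{10})$.

So inside $\gamma$ we have $g=Re^\psi$, where $R$ is a polynomial of degree $O(s^{10})$ and $\operatorname{Im}\psi$ varies by $O(s^{10})$ on $\gamma$. The Borel--Carath\'eodory inequality gives $\|\psi-\psi(0)\|_9=O(s^{10})$. Finally, $\|R\|_9\leq9^{\deg R}\|R\|_1$.
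\end{proof}

Random signs give a far better bound. The counting step below is a quantitative form of an observation of Odlyzko \cite{Odlyzko} on $\pm1$ vectors in a subspace.

\begin{lemma}\label{lem:signs}
Let $f_1,\dots,f_k$ have complexity $D$, where $k\geq2$, and let $\gamma$ be a circular arc in $|\tau|\leq1$. For uniformly random $\sigma\in\{\pm1\}^k$, the function $g=\sum\sigma_if_i$ satisfies $\mathbb E\var_\gamma(g)=O(\log k)$.
\end{lemma}

\begin{proof}
Suppose first that $0<\|g\|_9\leq e^B\|g\|_1$ with $B\geq1$. Apply Jensen's formula and Landau's lemma \cite[Section 3.9]{Titchmarsh} to the disc of radius 8 about a point where $\|g\|_1$ is attained. They show that, on $|\tau|\leq1$, the function $g'/g$ is a sum of $O(B)$ terms $1/(\tau-z)$ and an error $O(B)$. So $\var_\gamma(g)=O(B)$.

Order the functions greedily, so that among $f_s,\dots,f_k$ the function $f_s$ has the largest $\|\cdot\|_1$-distance $d_s$ from the span of $f_1,\dots,f_{s-1}$. Then $d_1\geq d_2\geq\cdots$.
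Fix $s$ and $\sigma_{s+1},\dots,\sigma_k$. Distinct choices of $\sigma_1,\dots,\sigma_s$ give sums at distance at least $2d_s$ from each other. So $\|g\|_1\geq d_s$ with probability at least $1-2^{-s}$.

Each $f_i$ with $i>s$ differs from the span of $f_1,\dots,f_s$ by a function $e_i$ with $\|e_i\|_1\leq d_s$. Write $g=g^*+\sum_{i>s}\sigma_ie_i$. Lemma~\ref{lem:doubling} applies to $g^*$ and to each $e_i$, with at most $s+1$ functions. When $\|g\|_1\geq d_s$ it gives
\[
\|g\|_9\leq e^{O(s^{10})}(\|g^*\|_1+kd_s)\leq(2k+1)e^{O(s^{10})}\|g\|_1 .
\]
Thus $\var_\gamma(g)=O(s^{10}+\log k)$ with probability at least $1-2^{-s}$. For $s=k$ this bound always holds, by Lemma~\ref{lem:doubling}. Summing over $s$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:winding}
Let $Y$ be a compact Riemann surface, possibly disconnected, and let $\tau:Y\to\PP^1$ be a branched cover of degree $d_Y$ with at most $Dk$ branch values. Let $F_1,\dots,F_k$ be invertible meromorphic functions on $Y$, each a root of a non-zero polynomial of degree at most $D$ in $(\tau,F_i)$.
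Suppose that for each $\sigma\in\{\pm1\}^k$ some automorphism of $Y$ preserves $\tau$ and takes every $F_i$ to $F_i^{\sigma_i}$. Suppose also that $F=\prod F_i$ is not identically $1$ on any component.

Then for all $\tau_0\in\CC$ and $r>0$ there is a circle $\gamma$ about $\tau_0$, with radius in $(r,2r)$, such that $F-1$ has no zeros or poles on $\tilde\gamma=\tau^{-1}(\gamma)$ and $\var_{\tilde\gamma}(F-1)=O(d_Yk^{3/4})$.
\end{proposition}

\begin{proof}
Choose a set $\Sigma\ni\tau_0$ of $O(k)$ points outside which $\tau$ is unbranched and all conjugates of all $F_i$ are locally holomorphic and non-zero. Let $\delta(\tau)$ be the distance from $\tau$ to $\Sigma$.
The set $\{\delta<x\}$ has area $O(kx^2)$, so the integral of $1/\delta$ over $r<|\tau-\tau_0|<2r$ is $O(r\sqrt k)$. We can therefore choose $\gamma$, avoiding any given finite set, with
\[
\int_\gamma\frac{|d\tau|}{\delta}=O(\sqrt k).
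\]
Cut $\gamma$ into $O(\sqrt k)$ arcs, each of length at most $\delta/12$, where $\delta$ is taken at its initial point.
On the disc of radius $\delta$ about that point, $Y$ splits into $d_Y$ sheets. The automorphisms permute the sheets, so a sum over the sheets is unchanged if we replace the $F_i$ by $F_i^{\sigma_i}$ and average over $\sigma$.

After rescaling the disc, the functions $f_i=F_i'/F_i$ have bounded complexity on each sheet. So Lemma~\ref{lem:signs} gives $\var_{\tilde\gamma}(F'/F)=O(d_Y\sqrt k\log k)$.

Put $a_i=|d\arg F_i|/|d\tau|$ on $\tilde\gamma$. By (V2) we have $\int_{\tilde\gamma}a_i|d\tau|=O(d_Y)$. Also $\arg F_i$ has bounded oscillation on any disc avoiding $\Sigma$, again by (V2), so $a_i\leq|f_i|=O(1/\delta)$. Averaging over the signs and applying the Cauchy--Schwarz inequality, we get
\[
\var_{\tilde\gamma}(F)\leq\int_{\tilde\gamma}\Big(\sum_i a_i^2\Big)^{1/2}|d\tau|
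=O\left(\Big(\int_{\tilde\gamma}\frac{|d\tau|}\delta\Big)^{1/2}\Big(\int_{\tilde\gamma}\sum_i a_i|d\tau|\Big)^{1/2}\right)=O(d_Yk^{3/4}).
\]
Components on which $F$ is constant contribute nothing. On the others, (V1) applies to $F-1$, and so $\var_{\tilde\gamma}(F-1)\leq\var_{\tilde\gamma}(F)+\var_{\tilde\gamma}(F'/F)+2\pi d_Y$.
\end{proof}

\subsection{Closing up the sphere}

Fix the edge lengths of a generic real realisation of $G_k$. Let $X_i$, $T_i$ and $q_i$ be the objects defined above for the copy $H_i$, and put $\tau_i=\tau(q_i)\in T_i$.
Translate so that $p(N)=0$, and let $v^\perp=p(v)-(p(v)\cdot p(S))p(S)/\tau$.
If $v$ is a common neighbour of $N$ and $S$, then $\rho_v^2=\|v^\perp\|^2$ is a rational function of $\tau$, with zeros $(\ell_{Nv}\pm\ell_{Sv})^2$.
By algebraic independence, the sets $T_i$ are pairwise disjoint and contain neither $0$ nor a zero of any $\rho_v^2$.

Let $Y$ be the normalised fibre product over $\PP^1$ of $X_1,\dots,X_k$ and the double covers defined by $\sqrt\tau$ and the $\rho_v$. Using the vertices $a,b$ of $H_i$, define
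\[
F_i=\frac{a^\perp\cdot b^\perp+\mathrm i\det(p(a),p(b),p(S))/\sqrt\tau}{\rho_a\rho_b}.
\]
This records the angle through which $H_i$ turns about the axis $NS$. To be precise, rotate so that $p(S)=(0,0,\sqrt\tau)$ and write $z_v=p(v)_1+\mathrm i\,p(v)_2$. Then $z_b/\rho_b=F_i\,z_a/\rho_a$.

Reflection in the pinned face of $H_i$ induces an involution $\iota_i$ of $Y$. It inverts $F_i$, and fixes $\tau$ and the other $F_j$.
Over $\tau\notin\{0,\infty\}$ with $\rho_a\rho_b\neq0$, the function $F_i+1/F_i=2a^\perp\cdot b^\perp/(\rho_a\rho_b)$ has a pole exactly where $\tau'$ has one on $X_i$. By Lemma~\ref{lem:infinity}, it follows that at such points
\begin{equation}\label{eq:poles}
F_i\in\{0,\infty\}\iff\text{the point lies over }X_i\setminus X_i^\circ\quad\Longrightarrow\quad\tau\in T_i .
\end{equation}

\begin{lemma}\label{lem:close}
Let $F=\prod F_i$, and let $y\in Y$ satisfy $F(y)=1$ and $\tau(y)\notin\{0,\infty\}$. Then no $\rho_v$ vanishes at $y$. Moreover, the images of $y$ in $X_1,\dots,X_k$ are congruent to the restrictions of a complex realisation of $G_k$ with the given lengths.
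\end{lemma}

\begin{proof}
Suppose that $\rho_v(y)=0$, and choose a copy $H_j$ not containing $v$. Let $K$ be the algebraic closure of the field generated by all lengths except those of the inner edges of $H_j$.
The function $F/F_j$ comes from a curve defined over $K$, and $\tau(y)\in K$. So $F(y)=1$ forces $F_j(y)\in K$, and hence the value $\tau'(y)$ for $H_j$ lies in $K$.
This value is also algebraic over $\tau(y)$ and the lengths of $H_j$. The inner lengths are algebraically independent over $K$, so $\tau'(y)$ is algebraic over $\tau(y)$ and the four boundary lengths.
But $\tau(y)$ is transcendental over the lengths of $H_j$. So $y$ gives a quasi-generic realisation of $H_j+NS$, in which the six distances between $N,S,a,b$ are algebraically independent. This is a contradiction.

By \eqref{eq:poles} and the disjointness of the $T_i$, at most one factor of $F$ is $0$ or $\infty$ at $y$. Since $F(y)=1$, none is, and $y$ lies over every $X_i^\circ$.
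Place all copies with $p(N)=0$ and $p(S)=(0,0,\sqrt\tau)$, and rotate $H_i$ about this axis so that $z_a/\rho_a=F_1\cdots F_{i-1}$. The position of a common neighbour $v$ is determined by $\sqrt\tau$ and $z_v$. So consecutive copies agree on their shared vertex, and $H_k$ agrees with $H_1$ because $F(y)=1$.
\end{proof}

Every component of $Y$ contains a zero of $\rho_v$. So $F$ is not identically $1$ on any component, and Proposition~\ref{prop:winding} applies with an absolute constant $D$.

\gap*

\begin{proof}
Suppose that $r_3(G_k)=c_3(G_k)$. Choose the generic lengths so that every complex realisation is congruent to a real one. Then every point $y$ as in Lemma~\ref{lem:close} maps to a real realisation in each $X_i^\circ$.

Let $R_i$ be the set of non-zero distances from $\tau_i$ to $0$ and to the finite branch values of $\tau$ on $X_i$. There is an absolute constant $h$ with $1\leq|R_i|\leq h$.
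Take $r'\geq Mr>0$ such that $(r,r')$ avoids $R_i$, and let $U\subset X_i$ be the component given by Lemma~\ref{lem:annulus}.
Use Proposition~\ref{prop:winding} to choose circles about $\tau_i$ with radii in $(r,2r)$ and $(r'/2,r')$. Let $Y'\subset Y$ be the set of points that lie over $U$ and between these circles.
Since $U$ has no real realisation, $F-1$ has no zero in $Y'$. By the argument principle, $F$ has $O(d_Yk^{3/4})$ poles in $Y'$, counted with multiplicity.

Now let $j$ satisfy $2r\leq|\tau_j-\tau_i|\leq r'/2$, and fix a point of $U$ over $\tau_j$. Consider the points of $Y$ that lie over both this point and $q_j$. Counted with their ramification indices over $X_j$, there are $d_Y/(\deg\tau|_{X_i}\deg\tau|_{X_j})$ of them.
By \eqref{eq:poles}, each is a zero or pole of $F$ of at least that order. The involution $\iota_j$ preserves $Y'$ and exchanges the zeros and poles of $F$ over $\tau_j$. So $F$ has $\Omega(d_Y)$ poles in $Y'$ over $\tau_j$.
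Hence there are only $O(k^{3/4})$ such $j$. Applying this to each component of $(0,\infty)\setminus R_i$, we conclude that for every $i$,
\begin{equation}\label{eq:scales}
\text{all but $O(k^{3/4})$ of the distances $|\tau_j-\tau_i|$ lie in }\bigcup_{\varrho\in R_i}[\varrho/M,M\varrho].
\end{equation}

We show that $k$ distinct real numbers cannot satisfy \eqref{eq:scales}. Put $g=2M^2+2$ and $A_0=\{\tau_1,\dots,\tau_k\}$.
Given $A_l$, take $g$ consecutive groups of $\lfloor|A_l|/g\rfloor$ of its points, and let $A_{l+1}$ be a group of least diameter.
At least $M^2+1$ groups lie on one side of $A_{l+1}$. Let $O_l$ be the farthest of them, so that its distance from $A_{l+1}$ exceeds $M^2\operatorname{diam}A_{l+1}$.

Choose $\tau_i\in A_{h+1}$. For $l<l'\leq h$, every point of $O_l$ is more than $M^2$ times as far from $\tau_i$ as every point of $O_{l'}$. So each interval in \eqref{eq:scales} contains distances to at most one of $O_0,\dots,O_h$.
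One of these sets is therefore missed altogether. It has at least $\lfloor k/g^{h+1}\rfloor$ points, which contradicts \eqref{eq:scales} for large $k$.
\end{proof}

\section{An application to random triangulated spheres}\label{sec:random}

Richmond and Wormald \cite{RW} proved that for every fixed triangulated sphere $B$ there is $c>0$ such that, with probability tending to $1$, a uniformly random rooted triangulated sphere with $n$ vertices contains at least $cn$ copies of $B$.

\almostall*

\begin{proof}
By Theorem~\ref{thm:gap} we can fix $k$ with $\kappa=r_3(G_k)/c_3(G_k)<1$. Both $G_k$ and the octahedron are 4-connected, so their copies in $G$ are blocks. For some $c>0$, with probability tending to $1$, there are at least $cn$ blocks of each kind.
Lemma~\ref{lem:octa} then gives $r_3(G)\geq2^{n-4+cn}$. Since $\hr(B)\leq\hc(B)$ for every block $B$, Lemma~\ref{lem:blocks} gives $r_3(G)\leq\kappa^{cn}c_3(G)$.
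\end{proof}

\end{document}
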